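\documentclass[nofootinbib,floatfix,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Lowering the Penrose Bound on the Energy Radiated in a Head-On Black Hole Collision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much energy can two black holes radiate when they collide head-on at the speed of light? Simulations and analytic models point to about $14\%$ of the total, but the best limit deduced from Einstein's equations has been Penrose's $29.3\%$, dating from 1974. Can it be lowered? We show that it can. We construct the spacetime just after the collision as a convergent series, with explicit error bounds, and use it to place a surface $1\%$ wider than Penrose's inside the black hole. With no assumption beyond his, cosmic censorship, less than $28.6\%$ of the energy is radiated.
\end{abstract}

\maketitle

Two black holes that meet at nearly the speed of light carry their gravitational fields in thin shock fronts. The spacetime is known exactly until the fronts cross. What happens afterwards decides how the total energy $M$ is divided between the final black hole, of mass $M_f$, and the radiation, $E=M-M_f$. How large can $E$ be? How much of the answer can be proved? We take up both questions here.

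Most work on this problem avoids solving the nonlinear equations in the region where the shocks interact. Penrose found a marginally trapped surface, made of two flat disks, on the incoming fronts \cite{penrose,EG}. With Hawking's area theorem \cite{Hawking} it gives $E/M\le 1-1/\sqrt2=29.3\%$. Yoshino and Rychkov moved to the latest slice available without entering the interaction region, and found the same area for a head-on collision \cite{YR}. Smaller figures are estimates. D'Eath and Payne obtained $16\%$ by truncating a perturbation series \cite{DP}, and Siino obtained $13.4\%$ from an argument based on entropy and the hoop conjecture \cite{Siino}. Simulations extrapolated to infinite Lorentz factor give $14\pm3\%$ \cite{Sperhake} and $13\pm1\%$ \cite{Healy}. Most recently, Sivrioglu and Caldwell \cite{SC} found $13.8\%$ by postulating that Smarr's flat spectrum \cite{Smarr} ends at the lowest quasinormal frequency of the remnant. To our knowledge, the bound itself has never been improved.

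In this article we prove that $M_f\ge1.01\,M/\sqrt2$. The idea is simple. The light rays leaving Penrose's disks have neither expansion nor shear \cite{YR}, but they acquire shear on crossing the opposite shock. Shear causes focusing. A wider surface, whose rays initially diverge, is therefore still inside the black hole, provided the shear lasts long enough. Showing that it does requires control of a finite part of the interaction region.

We start with the assumptions. Like Penrose, we describe the speed-of-light limit by two Aichelburg--Sexl shocks \cite{AS} and assume cosmic censorship. We use the latter through two standard consequences (Ref.~\cite{HE}, Sec.~9.2):
\begin{enumerate}
\item[(i)] If a closed spacelike surface is not contained in the black hole, then some null generator of the boundary of its future reaches null infinity. Its expansion $\Theta$ is positive far out, and hence everywhere, because $\Theta$ cannot increase.
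\item[(ii)] Every section of the event horizon has area at most $16\pi M_f^2$.
\end{enumerate}
As in Penrose's argument, the singularities of the idealized shocks on the axis are taken not to spoil (i) and (ii). All of our estimates are made away from the axis.

We work in the center-of-mass frame, set Newton's constant and the speed of light to one, and measure lengths in units of $2M$. The fronts are $u=0$ and $v=0$, and we write
\begin{equation}
ds^2=-\Omega^2du\,dv+A^2(d\rho-b\,du-\bar b\,dv)^2+R^2d\phi^2,\qquad
p=\frac{u}{\rho^2},\quad q=\frac{v}{\rho^2},\quad s=\rho^2,\quad t=p+q .
\end{equation}
A bar denotes the reflection $u\leftrightarrow v$. Behind one shock and ahead of the other ($u\ge0\ge v$) we have \cite{YR}
\begin{equation}
\Omega=1,\qquad A=1+p,\qquad R=\rho(1-p),\qquad b=\bar b=0. \label{data}
\end{equation}
This is the flat metric $-du\,dV+dr^2+r^2d\phi^2$, with
\begin{equation}
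r=\rho(1-p),\qquad V=v-2\ln\rho+p. \label{flat}
\end{equation}
Penrose's disk is $u=V=0$, $r\le1$.

Equation (\ref{data}) and its mirror image supply characteristic data for the interaction region $u,v\ge0$. Such data have a unique smooth vacuum development near $u=v=0$ \cite{Rendall}; see Ref.~\cite{LR} for the general theory of crossing impulsive waves. We choose $\rho$ so that $ub+v\bar b=0$, and use the frame $L=\partial_u+b\partial_\rho$, $\bar L=\partial_v+\bar b\partial_\rho$, $e=A^{-1}\partial_\rho$. Define
\begin{gather}
x=L\ln R,\qquad \theta=-L\ln(AR)-\partial_\rho b,\qquad \chi=L\ln(\Omega R),\qquad z=e\ln R,\qquad \beta=e\ln\Omega,\nonumber\\
[L,\bar L]=-\Omega^2\zeta\,e,\qquad Y=R(z+\beta+\zeta)-1 .
\end{gather}
The connection of the three-metric orthogonal to $\partial_\phi$ is fixed by
\[
\nabla_LL=2(\chi-x)L,\qquad \nabla_{\bar L}L=\tfrac12\Omega^2(\beta+\zeta)e,\qquad \nabla_eL=(\beta-\zeta)L-(\theta+x)e
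\]
and their mirror images, with $\bar\zeta=-\zeta$. The vacuum equations are $\Box R=0$ and ${\rm Ric}=R^{-1}\nabla\nabla R$. The wave equation, the $L\bar L$ and $ee$ components combined, the $LL$ component and the $Le$ component give, in turn,
\begin{align}
\bar Lx&=\tfrac12(\theta\bar x+\bar\theta x)+\frac{e(\Omega^2Rz)}{4R}+\tfrac12\Omega^2z\zeta,&
\bar L\chi&=-x\bar x+\tfrac14\Omega^2\left[2z(\beta+\zeta)+\beta^2+2\beta\zeta-3\zeta^2\right],\nonumber\\
L\theta&=\theta^2+2x^2+2\theta\chi,&
LY&=2R\left[x\beta+(\theta+x)\zeta\right].
\end{align}
The expansions and the torsion $\zeta$ are continuous across a vacuum front. Thus $\theta=0$ on $u=0$, while $x=\chi=-1/(\rho^2-u)$ on $v=0$, and $\zeta=Y=0$ on both.

From now on $x,\theta,\chi$ are multiplied by $\rho^2$, and $z,\beta,\zeta$ by $\rho$. We also put
\begin{gather}
\psi=\ln\frac R\rho,\qquad \mu=-\ln\frac{AR}\rho,\qquad f=\ln\Omega,\qquad k=f+\psi,\qquad B=\rho b=qW,\qquad \bar B=-pW,\nonumber\\
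\Lambda=p\partial_p+q\partial_q,\qquad D=-\rho\partial_\rho|_{u,v}=2(\Lambda-s\partial_s),\qquad
J=e^{2k+\mu}(1-D\psi),\qquad j=\tfrac12(Y-\bar Y).
\end{gather}
Then $\beta=-Df/A$ and $\zeta=e^{-\psi}j$. The field equations, the commutator and the gauge condition become
\begin{align}
\partial_qx&=\tfrac12(\theta\bar x+\bar\theta x)-\tfrac s4e^\mu DJ+\tfrac s2Je^{-2\psi}j+\bar B(D+2)x,\label{ex}\\
\partial_q\chi&=-x\bar x+\tfrac s2J(e^{-2\psi}j-e^\mu Df)+\tfrac s4\Omega^2(\beta^2+2\beta\zeta-3\zeta^2)+\bar B(D+2)\chi,\\
\partial_p\theta&=\theta^2+2x^2+2\theta\chi+B(D+2)\theta,\\
\partial_pY&=-2xe^{2\psi+\mu}Df+2(\theta+x)j+B\,DY,\label{eY}\\
(\Lambda+2)W&=s\Omega^2e^\mu j,\qquad \Lambda\psi=px+q\bar x,\qquad \Lambda k=p\chi+q\bar\chi,\qquad \Lambda\mu=p\theta+q\bar\theta.\label{eL}
\end{align}
These equations determine the Taylor series in $p,q$ recursively. Every explicit $s$ is followed by an integration or by a factor $p$ or $q$. Hence, in $x,\chi,\theta,Y,\psi,k,\mu$ and $B$, a term of degree $n$ in $(p,q)$ carries $s^m$ with $0\le m\le n$. The operator $D$ multiplies it by $2(n-m)$.

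At $s=0$ the system describes colliding plane waves, an approximation used near the collision plane by Rychkov \cite{Rychkov}. Its solution, marked by a subscript $0$, is that of Khan and Penrose \cite{KP}:
\begin{gather}
A_0=(1+S)\sqrt{\frac{1+\xi}{1-\xi}},\qquad e^{\psi_0}=(1-S)\sqrt{\frac{1+\xi}{1-\xi}},\qquad \Omega_0^2=\frac{(1-\xi)^{3/2}}{(1+\xi)^{1/2}},\nonumber\\
S=p\sqrt{1-q^2}+q\sqrt{1-p^2},\qquad \xi=\frac{pq}{\sqrt{(1-p^2)(1-q^2)}} .
\end{gather}
Differentiation gives $\chi_0=x_0+\partial_pf_0$ and
\begin{gather}
\theta_0=\frac{2p}{1-p^2-q^2},\qquad -x_0=\sigma+\tfrac12\theta_0,\qquad \sigma=\frac1{(1-p^2)\sqrt{1-q^2}\,(1-\xi)},\nonumber\\
\frac{J_0}{\Omega_0^2}=1-\frac{2\xi}{1+S}-\frac{2\xi(1-\xi)}{(1+\xi)(1+S)^2}. \label{KPd}
\end{gather}
The Taylor coefficients of $\theta_0$, $-x_0$ and $-f_0$ are nonnegative.

We now prove that the full series converges, using the classical method of majorants. Write $F\ll\Psi$ if each Taylor coefficient of $F$ in $(p,q)$ is bounded in modulus by that of $\Psi$. Expanding in $\xi$ and using $-\ln[(1-p^2)(1-q^2)]\ll-\ln(1-p^2-q^2)$, we find
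\[
\sigma\ll\frac1{1-t^2},\qquad f_0\ll\frac{\xi}{1-\xi}\ll\Phi\equiv\frac{t^2}{2\sqrt{1-t^2}} .
\]
Equations (\ref{eL}) and (\ref{KPd}) then give
\begin{gather}
x_0,\ \theta_0+x_0,\ e^{-\psi_0},\ A_0^{-1}\ll\frac1{1-t},\qquad \theta_0\ll\frac{2t}{1-t^2},\qquad e^{\mu_0}\ll\frac1{1-t^2},\qquad e^{2\psi_0+\mu_0}\ll\frac{1+t}{1-t},\nonumber\\
H\equiv e^{2k_0+\mu_0}\ll e^{2\Phi}\,\frac{1+t}{1-t},\qquad
J_0\ll e^{2\Phi}\left[1+\frac{2\Phi}{1-t}+\frac{2\Phi(1+\Phi)}{(1-t)^2}\right]. \label{maj}
\end{gather}
For $J_0$ we used $2/(1+S)=1+e^{2\psi_0+\mu_0}$. On these majorants $\partial_p$ acts as $d/dt$, and $D$ as $2t\,d/dt$.

For a series $F=\sum F_{acm}\,p^aq^cs^m$ define the norm
\begin{equation}
\|F\|=\sum_n4^{-n}\max_{a+c=n}\binom na^{-1}\sum_m|F_{acm}|\,1.36^m .
\end{equation}
This is the least majorant depending only on $t$, evaluated at $t=1/4$. It is submultiplicative and invariant under the bar. Integrating a term of degree $n$ in $p$ or $q$ multiplies its norm by at most $1/[4(n+1)]$. The operator $D$ multiplies it by at most $2n$, or by at most $2(n-1)$ if the term is divisible by $s$. Equation (\ref{maj}) yields the first block of Table~\ref{tab}.

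\begin{table}[t]
\caption{Upper bounds on norms. The first block is the plane wave solution. The second follows from Eq.~(\ref{boot}), and the third from the first two.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llllllllll}
$x_0$&1.334&$\theta_0$&0.534&$\chi_0$&1.601&$J_0$&1.285&$H$&1.778\\
$Dx_0$&0.889&$D\theta_0$&1.209&$D\chi_0$&1.495&$DJ_0$&1.491&$DH$&2.371\\
$\theta_0+x_0$&1.334&$\partial_pf_0$&0.267&$Df_0$&0.134&&&&\\ \hline
$\delta x$&0.1&$\delta\theta$&0.06&$\delta\chi$&0.07&$j$&0.11&$DY$&0.66\\
$D\delta x$&0.6&$D\delta\theta$&0.48&$D\delta\chi$&0.42&$\delta\mu$&0.003&$D\delta\mu$&0.024\\
$\delta\psi$&0.00625&$D\delta\psi$&0.0375&$D^2\delta\psi$&0.3&$\delta k$&0.0044&$D\delta k$&0.0263\\ \hline
$x$&1.434&$\theta$&0.594&$\chi$&1.671&$\theta+x$&1.494&$Df$&0.198\\
$e^\mu$&1.070&$e^{-2\psi}$&1.801&$e^{2\psi+\mu}$&1.693&$A^{-1}$&1.346&$\Omega^2$&1.090\\
$\beta$&0.267&$\zeta$&0.148&$J$&1.368&$DJ$&2.244&$W$&0.035
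\end{tabular}
\end{ruledtabular}
\end{table}

Let $\delta F=F-F_0$, which is divisible by $s$. We claim that
\begin{equation}
\|\partial_q\delta x\|\le1.2,\qquad \|\partial_q\delta\chi\|\le0.84,\qquad \|\partial_p\delta\theta\|\le0.96,\qquad \|\partial_pY\|\le1.32. \label{boot}
\end{equation}
These four series begin at degrees $2,2,3,2$. Their terms of any degree are determined by their terms of lower degree. By induction on the truncated series, it is therefore enough to assume Eq.~(\ref{boot}) on the right of Eqs.~(\ref{ex})--(\ref{eY}) and recover it on the left.

Integration and Eq.~(\ref{eL}) give the second block of Table~\ref{tab}. For example, $\|\delta x\|\le1.2/12$, $\|\delta\psi\|\le1.2/192$ and $\|D^2\delta\psi\|\le1.2/4$. The third block follows from $\|e^F\|\le\|e^{F_0}\|e^{\|\delta F\|}$, from $J=e^{2\delta k+\delta\mu}(J_0-H\,D\delta\psi)$, and from the fact that $j$ begins at degree 3. We also have $\|B\|\le0.009$ and $\|\Omega\|\le1.05$. Subtracting the $s=0$ equations and bounding Eqs.~(\ref{ex})--(\ref{eY}) term by term, we obtain
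\begin{align*}
\|\partial_q\delta x\|&\le0.140+0.817+0.185+0.040<1.2,\\
\|\partial_q\delta\chi\|&\le0.277+0.382+0.081+0.048<0.84,\\
\|\partial_p\delta\theta\|&\le0.068+0.554+0.276+0.026<0.96,\\
\|\partial_pY\|&\le0.964+0.329+0.006<1.32 .
\end{align*}
This proves the claim. The series converge for $t\le1/4$ and $s\le1.36$. They are the Taylor series of a vacuum solution, so their sums satisfy all of the vacuum equations.

These sums describe the actual collision. At fixed $u,v$ no term grows with $\rho$, so the bounds on the metric hold wherever $u+v\le\frac14\min(\rho^2,1.36)$. There $\Omega/A<1.42$ and $|B|,|\bar B|\le0.009$, which makes the future boundary of this region spacelike. A past-directed causal curve starting at $\rho\ge1$ stays in the region and meets a front at $\rho>0.7$. The points we shall use thus lie in the domain of dependence of regular data.

Next we need pointwise estimates, for $p,q\ge0$, $s\le1.36$ and $w\equiv4t\le1$. A series that begins at degree $n$ obeys $|F|\le\|F\|w^n$. The corrections $\delta\psi,\delta k,\delta\mu$ vanish on both fronts. So does $\delta x$, since on $p=0$ Eq.~(\ref{ex}) reduces to its $s=0$ form. For these four series we may replace $t^n$ in the majorant by
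\begin{equation}
t^n-p^n-q^n\le n\,pq\,t^{n-2}. \label{pq}
\end{equation}
We keep the lowest terms exactly. From $J=1-6pq+6pq\,t+\dots$ and $Y=-4p^2q+\dots$,
\[
\partial_q\delta x=spq\,(6-10p-8q)+\dots,\qquad
\delta x=spq^2\left(3-5p-\tfrac83q\right)+\dots,\qquad
\delta\psi=sp^2q^2\left(\tfrac32-\tfrac{23}{15}t\right)+\dots .
\]
As a check, with $B=-\frac25spq^2(p-q)+\dots$ these satisfy the identity $x=\partial_p\psi+B(1-D\psi)$, which was not imposed. The displayed part of $\partial_q\delta x$ has norm above $0.325$, so the remainder has norm below $0.875$. The displayed part of $\delta\psi$ contributes nonnegatively to $D\delta\psi$. Equation (\ref{pq}) now gives
\begin{equation}
\delta x\le(4.08\,q+3.5\,w^3)\,pq,\qquad D\delta\psi\ge-1.75\,w^4pq,\qquad |\delta k+\delta\mu|\le0.52\,w^2pq . \label{err}
\end{equation}

For the plane wave part, $-x_0\ge1+p+p^2+pq+\frac12q^2+p(p^2+q^2)$. Hence $x_0\bar x_0\ge1+t+\frac32t^2+t^3$, and
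\begin{equation}
\sqrt{x_0\bar x_0}\ge1+\tfrac12t+\tfrac58t^2. \label{xx}
\end{equation}
We also have $pq\le w^2/64$, $pq\le\xi\le1.033\,pq$ and $t(1-pq)\le S\le t$. The factor $\Pi=(1-\xi)^{5/4}(1+\xi)^{-3/4}$ lies between $e^{-2.01\xi}$ and $e^{-2\xi}$. In terms of it, $\Omega_0/A_0=\Pi/(1+S)\le1/(1+t)$, and Eq.~(\ref{KPd}) gives
\[
\Omega_0z_0=\frac{\Pi}{1-S}\,\frac{J_0}{\Omega_0^2}\le\frac{e^{-5.93(1-t)pq}}{1-t}\le\frac1{1-t}-5.7\,pq .
\]
The full quantities are $\Omega/A=e^{\delta k+\delta\mu}\,\Omega_0/A_0$ and $\Omega z=e^{\delta k+\delta\mu}[\Omega_0z_0-(\Omega_0/A_0)D\delta\psi]$. By Eq.~(\ref{err}),
\begin{equation}
\frac{1-0.041w^2}{1+t}\le\frac\Omega A\le\frac1{1+t},\qquad \Omega z\le\frac1{1-t}-(5.7-2.1w^2)\,pq . \label{pt}
\end{equation}

We may now follow light rays through the interaction region. Consider an axisymmetric null hypersurface, with affinely parametrized generators $u'(L+y^2\bar L+\Omega y\,e)$, $y>0$. Define
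\[
\Xi=\frac{\rho\,\Omega}A+\frac By+y\bar B,\qquad \Delta=y+\frac1y-2t\,\Xi,\qquad G=-\frac xy-y\bar x-\rho\,\Omega z,\qquad \Gamma=\frac{u'y}{R^2}.
\]
Along a ray, $dt/du=y\Delta/s$, $d\ln\rho/dt=\Xi/\Delta$ and $d\ln R/dt=-G/\Delta$. The geodesic equation reads
\begin{align}
\Delta\frac{d\ln y}{dt}&=\frac{\theta+\chi}y-y(\bar\theta+\bar\chi)-2\rho\,\Omega\zeta,\label{gy}\\
\Delta\frac{d\ln\Gamma}{dt}&=\frac{\theta-\chi}y+y(\bar\theta-\bar\chi)-2\rho\,\Omega(z+\beta).\label{gG}
\end{align}
The principal expansions are $R'/R$ and $\Theta-R'/R$, where a prime is the affine derivative. Raychaudhuri's equation is then $(\Theta/R^2)'=-[\Theta^2+2(R'/R)^2]/R^2$, so that
\begin{equation}
\frac d{dt}\frac\Theta{R^2}\le-\frac{2\,\Gamma G^2}{s\Delta}. \label{ray}
\end{equation}

Suppose a ray enters through $v=0$ at $t=t_e\le1/4$, with $u'=1$ and
\begin{equation}
1\le\rho_e\le1.011\,e^{t_e/2},\qquad 1/\rho_e\le y_e\le1.01 . \label{entry}
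\end{equation}
We claim that, until it reaches $t=1/4$,
\begin{equation}
1\le\rho<\rho_+\equiv1.0111+0.128w+0.024w^2,\qquad |\ln y|<h\equiv0.034+0.2w^2. \label{tube}
\end{equation}
While this holds, we have $s<1.36$, $y^{\pm1}\le1.264$, $|y-1/y|\le2.02h$ and $y+1/y\le2+1.005h^2\le2.056$. Also $|B/y+y\bar B|\le0.0111w^4$, so Eq.~(\ref{pt}) gives
\begin{equation}
1-0.055w^2\le(1+t)\,\Xi/\rho\le1+0.014w^2,\qquad \Delta\ge1.52 . \label{Xi}
\end{equation}
Thus $t$ and $\rho$ increase, and
\[
-\frac{d}{dt}\frac1\rho\le\frac{1+0.014w^2}{2(1-0.045w)}\le0.5+0.032w .
\]
Integration from the entry point gives $1/\rho\ge0.9891-0.125w-0.004w^2>1/\rho_+$. Next, Eq.~(\ref{maj}) and Table~\ref{tab} give $|\theta+\chi+1|\le0.731w$ and $2\rho\,\Omega|\zeta|\le0.37w^3$. By Eq.~(\ref{gy}), $|d\ln y/dw|\le0.012+0.376w$. Starting from $|\ln y_e|\le0.011+w_e/8$ and maximizing over $w_e$, we find $|\ln y|\le0.028+0.012w+0.188w^2<h$. Both bounds are recovered strictly, so Eq.~(\ref{tube}) holds by continuity.

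Each factor in Eq.~(\ref{ray}) can now be bounded. We use $\rho_+/(1-t)\le1.0111+0.381w+0.12w^2+0.04w^3$. First, since $-x_0/y-y\bar x_0\ge2\sqrt{x_0\bar x_0}$, Eqs.~(\ref{err})--(\ref{pt}) give
\[
G\ge2+t+\tfrac54t^2-\frac{\rho_+}{1-t}-\left(7.2w^3+2.1w^2+1.29w-5.7\right)pq .
\]
The last bracket is at most $4.9w^5$, because $w^n\le(nw^5+5-n)/5$ for $n\le5$. Therefore
\begin{equation}
G\ge g\equiv0.988-0.131w-0.042w^2-0.04w^3-0.077w^7>0 .
\end{equation}
Second, the upper bound on $s\Delta$ that follows from Eq.~(\ref{Xi}) increases with $\rho$. Evaluating it at $\rho_+$,
\[
s\Delta\le\rho_+^2\left(2.002-0.505w+0.077w^2+0.047w^3\right)\le2.049+0.145w^2 .
\]
Third, $\theta-\chi\ge1+3p+q-0.13w^3$ and $2\rho\,\Omega|\beta|\le0.401w^2$. The right side of Eq.~(\ref{gG}) is then at least
\begin{align*}
2\sqrt{(1+t)(1+3t)}-0.268w^3-\frac{2\rho_+}{1-t}-0.401w^2
&\ge-0.023+0.238w-0.704w^2-0.348w^3\\
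&\ge-0.023-0.88w^3 .
\end{align*}
With $\Delta\ge1.52$ this integrates to $\Gamma_e/\Gamma\le1+0.004w+0.037w^4$. Combining the last two estimates,
\begin{equation}
s\Delta\,\Gamma_e/\Gamma\le N\equiv2.049+0.009w+0.145w^2+0.082w^4 .
\end{equation}
Finally, $R_e^2\Gamma_e=y_e\ge e^{-t_e/2}/1.011$. Integrating Eq.~(\ref{ray}), we arrive at a focusing criterion. \emph{The expansion cannot remain positive along a ray that enters with}
\begin{equation}
\Theta_e\le\mathcal F(t_e)\equiv\frac{2e^{-t_e/2}}{1.011}\int_{t_e}^{1/4}\frac{g^2}N\,dt . \label{crit}
\end{equation}

It remains to build a surface of radius $\rho_c=1.01$ whose rays meet this criterion. Let $r_1=1.011\times109/128\approx0.861$. For $r_1\le r\le\rho_c$ define $P(r)$ by
\[
r=1.011\left(1-\tfrac12P-\tfrac38P^2\right),
\]
so that $P(r_1)=1/4$ and $0<P(\rho_c)<0.002$. On this range $e^{-P/2}(1-\frac12P-\frac38P^2)(1+\frac32P)\ge1$. Changing variable to $P$ and exchanging the integrals gives
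\[
Q\equiv\int_{r_1}^{\rho_c}\mathcal F(P(r))\,r\,dr\ \ge\ 1.011\int_0^{1/4}(t-0.002)\,\frac{g^2}N\,dt .
\]
Let $\langle\cdot\rangle$ be the average with weight $2w\,dw$ on $[0,1]$, for which $\langle w^n\rangle=2/(n+2)$. Then $\langle g\rangle>0.846$ and $\langle N\rangle<2.155$, while $g^2/N<0.477$ throughout. The Cauchy--Schwarz inequality $\langle g^2/N\rangle\ge\langle g\rangle^2/\langle N\rangle$ yields
\begin{equation}
Q\ge1.011\left[\frac{0.846^2}{32\times2.155}-\frac{0.002\times0.477}4\right]>0.0102>\rho_c-1 . \label{Q}
\end{equation}
Define $\alpha=0$ for $r\le r_1$, and
\begin{equation}
r\,\alpha(r)=\frac{\rho_c-1}Q\int_{r_1}^r\mathcal F(P(\tilde r))\,\tilde r\,d\tilde r\quad(r\ge r_1),\qquad
V_*(r)=-2\ln\rho_c-2\int_r^{\rho_c}\alpha\,d\tilde r .
\end{equation}
Our surface $\Sigma$ is the disk $u=0$, $V=V_*(r)$, $r\le\rho_c$, together with its mirror image. By Eq.~(\ref{flat}) the disks lie on the incoming fronts and meet on the circle $u=v=0$, $\rho=\rho_c$. Like Penrose's, they are flat near the axis. The function $r\alpha$ is convex and rises from $0$ to $0.01$. Hence $\alpha<0.012$ and $\int\alpha\,dr<0.0009$, so that $-2\ln1.011\le V_*\le-2\ln1.01$.

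The outgoing null normal from radius $r_*$ is the straight line $r=r_*+\alpha u$, $V=V_*+\alpha^2u$, with $\alpha$ and $V_*$ evaluated at $r_*$. It has $u'=1$, $y=\alpha+1/\rho$, and initial expansion $r^{-1}d(r\alpha)/dr$. At the rim $y=1$. The normals of the two disks therefore agree there, which is the junction condition of Eardley and Giddings \cite{EG}, and the rim emits no further generators. The ingoing normals start with $\Theta=0$, as do the outgoing ones with $r_*\le r_1$.

Each remaining ray reaches $v=0$, where $t_e=p$ and Eq.~(\ref{flat}) gives $\rho_e^2=e^{t_e-V}$. It follows that $\rho_e\le1.011e^{t_e/2}$, and
\[
r_*\le\rho_e(1-t_e)\le1.011\left(1-\tfrac12t_e-\tfrac38t_e^2\right).
\]
Thus $t_e\le P(r_*)\le1/4$. Then $\alpha^2u<10^{-4}$, so $\rho_e>1.009$ and $y_e<1.01$, and Eq.~(\ref{entry}) holds. The expansion does not increase and $\mathcal F$ is a decreasing function, so Eq.~(\ref{Q}) gives $\Theta_e\le\mathcal F(P(r_*))\le\mathcal F(t_e)$. By Eq.~(\ref{crit}), no generator from $\Sigma$ keeps a positive expansion. By (i), $\Sigma$ lies in the black hole.

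The last step is the area argument of Ref.~\cite{YR}. On each incoming front, every generator with $\rho\le\rho_c$ passes through $\Sigma$, and so crosses the event horizon no later than the collision. All sections of these fronts carry the metric $d\rho^2+\rho^2d\phi^2$. Restoring units, the horizon has area at least $2\pi(2M\rho_c)^2$, and (ii) gives
\begin{equation}
M_f\ge\frac{1.01}{\sqrt2}\,M,\qquad\qquad \frac EM\le1-\frac{1.01}{\sqrt2}<0.286 . \label{main}
\end{equation}
This is our main result. It uses no frequency cutoff, no uncontrolled truncation and no fit to simulations. It also does not depend on the ratio of the rest masses, which drops out when both holes move at the speed of light.

The numerical gain over Penrose's bound is modest, $0.7$ percentage points. Equation (\ref{main}) is still about twice the value found in Refs.~\cite{Sperhake,Healy,SC}. It does not derive that value, and it says nothing about finite Lorentz factors. It does show that Penrose's bound is not attained. It also gives the model of Ref.~\cite{SC} a geometric test. If $E/M=0.138$, the same area argument requires the event horizon to cut the collision plane at a radius between $2.02M$ and $2.44M$.

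We have constructed a finite part of the spacetime that follows the collision of two black holes at the speed of light, and have shown that the shear there refocuses light from a surface wider than Penrose's. The size of the improvement is limited by the range $t\le1/4$ in which we could bound the series by hand. The rays from Penrose's disks enter the interaction region over the whole range $0\le t<1$, so we have used only a part of the available focusing. Equations (\ref{ex})--(\ref{eL}) generate higher orders recursively, and a computer-assisted version of the argument should lower the bound further. Higher dimensions and nonzero impact parameter \cite{EG,YR} are natural next cases.

\end{document}
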